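\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Symmetrization, products and the UMD property of Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By a theorem of Rubio de Francia, a UMD Banach function space remains UMD after a sufficiently small concavification. We show that this does not extend to the whole range permitted by the convexity of the space. A symmetrization with respect to a scale of families of sets yields a sequence space $X$, $r$-convex for every $r<\infty$, for which the pointwise product $X^{(p)}\odot \ell^q$ is UMD exactly when $1/p+1/q<1$. Consequently, products and multipliers of UMD spaces can be superreflexive without being UMD, and every open interval occurs as the UMD part of a scale of superreflexive Calder\'on products. We also obtain superreflexive Banach lattices which have the analytic UMD property and satisfy the dyadic upper decoupling inequality, but are not UMD.
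\end{abstract}

\section{Introduction and preliminaries}

A quasi-Banach space $E$ of measurable functions is a \textit{quasi-Banach function space} if $|x|\le |y|$ and $y\in E$, with $x$ measurable, imply $x\in E$ and $\|x\|_E\le\|y\|_E$. If the functions are defined on a countable set $\Gamma$ and $E$ contains the finitely supported ones, we speak of a \textit{sequence space}. Equalities between spaces are understood up to equivalence of quasi-norms, and a normable space is treated as a Banach space with an equivalent lattice norm.

For $0<p<\infty$ the \textit{convexification} $E^{(p)}$ is given by $\|x\|_{E^{(p)}}=\||x|^p\|_E^{1/p}$. For $p<1$ it is also called a \textit{concavification}. The \textit{pointwise product} $E\odot F$ and the space of \textit{multipliers} $M(E,F)$ are given by
\[
\|x\|_{E\odot F}=\inf\{\|y\|_E\|z\|_F\colon x=yz\},\qquad
\|x\|_{M(E,F)}=\sup\{\|xy\|_F\colon \|y\|_E\le1\},
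\]
and $E'=M(E,L^1)$ is the \textit{K\"othe dual}. We will use the elementary rules
\begin{equation}\label{rules}
\begin{gathered}
(E\odot F)^{(p)}=E^{(p)}\odot F^{(p)},\qquad
E^{(1/s)}\odot E^{(1/t)}=E^{(1/(s+t))},\\
E^{1-\theta}F^{\theta}=E^{(1/(1-\theta))}\odot F^{(1/\theta)},
\end{gathered}
\end{equation}
where $E^{1-\theta}F^\theta$ is the \textit{Calder\'on product} (cf. \cite{KLM14}). The space $E$ is \textit{$r$-convex} if
\[
\Big\|\Big(\sum_i|x_i|^r\Big)^{1/r}\Big\|_E\le C\Big(\sum_i\|x_i\|_E^r\Big)^{1/r}
\]
for all finite sequences in $E$, and \textit{$r$-concave} if the opposite estimate holds. A $1$-convex space is normable. A space which is $r$-convex and $q$-concave with $1<r\le q<\infty$ is superreflexive (see \cite[Sections 1.d and 1.f]{LT79}).

We consider two probability spaces, $\Omega_N=\{0,1\}^N$ and $\T^N$, with their uniform measures. On both, $\F_n$ is generated by the first $n$ coordinates and $\E_n$ is the corresponding conditional expectation. Martingales on $\Omega_N$ are called \textit{dyadic}. Note that
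\begin{equation}\label{doubling}
\E_n\varphi\le 2\,\E_{n-1}\varphi\quad\text{for } \varphi\ge0 \text{ on }\Omega_N .
\end{equation}
A martingale on $\T^N$ is \textit{analytic} if its differences have the form $d_n=z_nv_n(z_1,\dots,z_{n-1})$; we may take the $v_n$ bounded. Let $1<r<\infty$. A Banach space has the \textit{UMD property} if
\begin{equation}\label{umd}
\E\Big\|\sum_{n=1}^N\epsilon_nd_n\Big\|^r\le C\,\E\Big\|\sum_{n=1}^Nd_n\Big\|^r
\end{equation}
for all dyadic martingale differences $(d_n)$ with values in it and all signs $\epsilon_n$. A complex space has the \textit{analytic UMD property} if \eqref{umd} holds for analytic martingales. Finally, a space has the \textit{dyadic UMD$^-$ property}, or satisfies the dyadic upper decoupling inequality, if
\[
\E\Big\|\sum_{n=1}^Nd_n\Big\|^r\le C\,\E\,\E_\epsilon\Big\|\sum_{n=1}^N\epsilon_nd_n\Big\|^r
\]
for dyadic differences and independent random signs. None of the three properties depends on $r$, and the first agrees with the usual definition by arbitrary martingales (see \cite{HNVW16}, \cite{Ga88}, \cite{Ga90}, \cite{CG21}). In a UMD space we have \textit{Stein's inequality} (see \cite[Theorem 4.2.23]{HNVW16}):
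\begin{equation}\label{stein}
\E\,\E_\epsilon\Big\|\sum_n\epsilon_n\E_nf_n\Big\|^2\le C\,\E\,\E_\epsilon\Big\|\sum_n\epsilon_nf_n\Big\|^2
\end{equation}
for all finite sequences of square integrable functions $f_n$ with values in the space.

For function spaces the UMD property is governed by the \textit{lattice maximal operator}
\[
\M f(\omega,\gamma)=\max_{0\le n\le N}\E_n|f(\cdot,\gamma)|(\omega)
\]
(see \cite{Bo84}, \cite{Ru86}). Rubio de Francia \cite[Theorem 4]{Ru86} proved that for each UMD Banach function space $E$ there is $t_0<1$ such that $E^{(t)}$ is UMD for all $t>t_0$. Kalton \cite{Ka92} developed a local extrapolation theory of this kind for scales of Calder\'on products. The evident obstruction to going further is the loss of convexity, and for Lebesgue spaces there is no other. This leads to the following question.

\begin{problem}\label{P1}
Let $E$ be an $r$-convex UMD Banach function space. Is $E^{(t)}$ a UMD space for every $t>1/r$? Is the product of two UMD function spaces UMD whenever it is a superreflexive Banach space?
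\end{problem}

The question matters in vector-valued harmonic analysis, where the UMD property of a concavification is imposed as a separate hypothesis (see \cite{PSX12}, \cite{ALV19}, \cite{LN19}). To our knowledge it has remained open. Superreflexive lattices without UMD were found by Bourgain \cite{Bo83} and by Qiu \cite{Qi12}, but a counterexample to Problem \ref{P1} must in addition \textit{become} UMD after a convexification. Qiu's iterated $L^p(L^q)$ spaces, for instance, keep their form under convexification, and they fail the analytic UMD property as well.

We answer both questions in the negative. Our construction has a parallel in the paper of Kolwicz, Le\'snik and Maligranda \cite{KLM19} on the symmetrization $E^{(*)}=\{x\colon x^*\in E\}$. They reduce properties of $E^{(*)}$ to estimates for dilation and Hardy operators on $E$, and then compute with products and multipliers. We use the same arithmetic of products and multipliers, and a rearrangement $x^*$ which does not come from a measure. It is designed so that averaging acts on it as a much smaller dilation than $\M$ does.

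Section 2 introduces this symmetrization. In Theorem \ref{T1} we show that, under three conditions on the underlying families of sets, the resulting space $X$ is $r$-convex for every $r$ and $\M$ is bounded on $L^s(X^{(u)})$ for $u>1$.

Section 3 contains the main construction, Theorem \ref{T2}. It gives families which satisfy these conditions and for which the estimate of $\M$ cannot be improved.

Section 4 is devoted to the main result, Theorem \ref{T3}. For $0<p<\infty$ and $1<q<\infty$ the space $X^{(p)}\odot\ell^q$ is superreflexive and has the analytic UMD and dyadic UMD$^-$ properties, and it is UMD if and only if $1/p+1/q<1$.

Sections 5 and 6 give the consequences for concavifications, multipliers, Calder\'on products and symmetric spaces.

\section{Symmetrization with respect to a scale of families of sets}

Let $\Gamma$ be a countable set. If $S$ maps $\Omega_N$ to subsets of $\Gamma$, then $\chi_S$ stands for the function $(\omega,\gamma)\mapsto\chi_{S(\omega)}(\gamma)$.

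\begin{definition}
A \textit{regular scale} on $\Gamma$ is a sequence $\{\emptyset\}=\C_0\subset\C_1\subset\dots$ of families of subsets of $\Gamma$ with the following properties.
\begin{itemize}
\item[(S1)] A set belongs to $\C_j$ if and only if all its finite subsets do. Every finite set belongs to some $\C_j$.
\item[(S2)] The union of at most $2^{(j+1)^2}$ members of $\C_j$ belongs to $\C_{j+1}$.
\item[(S3)] For every $N$ and all maps $S_j\colon\Omega_N\to\C_j$, $j\ge1$, with probability at least $3/4$ we have
\[
\{\gamma\colon \M\chi_{S_j}(\omega,\gamma)>2^{-n}\}\in\C_{j+n+3}\quad\text{for all } j,n\ge1 .
\]
\end{itemize}
\end{definition}

Given a regular scale, we define the rearrangement of a function $x$ on $\Gamma$ by
\[
x^*(j)=\inf\{t>0\colon\{|x|>t\}\in\C_j\},\quad j\ge0 .
\]
Put $w_j=(j+1)2^j$, so that $2^jw_i\le w_{i+j}\le w_iw_j$. The space we work with is the symmetrization $X=[\ell^\infty(w)]^{(*)}$, that is,
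\[
\|x\|_X=\sup_{j\ge0}w_j\,x^*(j).
\]
For comparison, the families $\{S\colon \operatorname{card}S<2^j\}$ would give the usual decreasing rearrangement at the points $2^j$. Thus the shift of $j$ plays the role of the dilation operator in \cite{KLM19}.

\begin{lemma}\label{L1}
$X$ is a quasi-Banach sequence space. If $\|x\|_X\le1$, then the set $S_j(x)=\{|x|>1/w_j\}$ belongs to $\C_j$ and, for each $r>0$,
\begin{equation}\label{layers}
|x|^r\le\sum_{j\ge1}w_{j-1}^{-r}\,\chi_{S_j(x)} .
\end{equation}
\end{lemma}

\begin{proof}
By (S1) the families $\C_j$ are hereditary, $X$ contains the finitely supported functions, and $x^*(j)\le t$ is equivalent to $\{|x|>t\}\in\C_j$. By (S2) we have $(x+y)^*(j+1)\le x^*(j)+y^*(j)$. Since $x^*(0)=\|x\|_\infty$ and $w_{j+1}\le4w_j$, the functional $\|\cdot\|_X$ is a quasi-norm. Its unit ball is closed under pointwise convergence by (S1), which gives completeness. Finally, if $x(\gamma)\ne0$ and $j$ is the first index with $\gamma\in S_j(x)$, then $j\ge1$ and $|x(\gamma)|\le1/w_{j-1}$.
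\end{proof}

The next lemma replaces the boundedness of the two Hardy operators.

\begin{lemma}\label{L2}
Let $r>0$ and let positive numbers $\delta_n$ satisfy $\sum_{n\ge0}\delta_nw_n^r<\infty$. Suppose that $g_j\colon\Gamma\to[0,1]$ and $\{g_j>\delta_n\}\in\C_{j+n}$ for all $j\ge1$, $n\ge0$. Then $g=\sum_{j\ge1}w_{j-1}^{-r}g_j$ satisfies $\|g^{1/r}\|_X\le C$, where $C$ depends only on $r$ and $(\delta_n)$.
\end{lemma}

\begin{proof}
Let $i\ge1$. By (S2), the set $\bigcup_{j=1}^i\{g_j>\delta_{i-j}\}$ belongs to $\C_{i+1}$. Since $w_{i+1}\le w_2w_{j-1}w_{i-j}$, outside this set we have
\[
g\le\sum_{j=1}^iw_{j-1}^{-r}\delta_{i-j}+\sum_{j>i}w_{j-1}^{-r}
\le w_{i+1}^{-r}\Big(w_2^r\sum_{n\ge0}\delta_nw_n^r+\frac{w_1^r}{1-2^{-r}}\Big).
\]
This estimates $g^*(j)$ for $j\ge2$. For $j=0,1$ use $g\le(1-2^{-r})^{-1}$.
\end{proof}

Part (i) below is in the spirit of Kalton's passage from upper estimates to convexity \cite{Ka84}. The stopping time argument in part (ii) is the one used for the lattice maximal operator by H\"anninen and Lorist \cite{HL19}.

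\begin{theorem}\label{T1}
Let $X$ be the space defined by a regular scale. Then:
\begin{itemize}
\item[$(i)$] $X$ is $r$-convex for every $0<r<\infty$. Hence the same is true of each $X^{(u)}$, $u>0$, and all these spaces are normable.
\item[$(ii)$] For $u>1$ and $1<s<\infty$ there is a constant $A$ such that
\[
\|\M f\|_{L^s(X^{(u)})}\le A\,\|f\|_{L^s(X^{(u)})}
\]
for every $N$ and every function $f$ on $\Omega_N$ or on $\T^N$ whose values are supported in a common finite subset of $\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Take finitely many $x_i$ with $\|x_i\|_X\le1$ and $\lambda_i\ge0$ with $\sum_i\lambda_i=1$. We have to bound $(\sum_i\lambda_i|x_i|^r)^{1/r}$ in $X$. By \eqref{layers},
\[
\sum_i\lambda_i|x_i|^r\le\sum_{j\ge1}w_{j-1}^{-r}g_j,\qquad g_j=\sum_i\lambda_i\chi_{S_j(x_i)} .
\]
Fix $j,n\ge1$. Draw $2^{n^2}$ indices $i$ independently with probabilities $\lambda_i$, and let $U$ be the union of the corresponding sets $S_j(x_i)$. They lie in $\C_{j+n-1}$, so $U\in\C_{j+n}$ by (S2). Each point of $\{g_j>2^{-n^2}\}$ belongs to $U$ with probability at least $1-1/e$. The random set $U$ has finitely many values. After a small change of their probabilities it can be realized on some $\Omega_N$, and each of these points is still covered with probability greater than $1/2$. As $\M\chi_U\ge\E\chi_U$, condition (S3) gives
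\[
\{g_j>2^{-n^2}\}\in\C_{j+n+4}.
\]
Now Lemma \ref{L2} applies, for every $r$, with $\delta_n=1$ for $n\le4$ and $\delta_n=2^{-(n-4)^2}$ for $n>4$.

$(ii)$ Put $V=X^{(u)}$ and $r=1/u<1$. Suppose first that $f$ is defined on $\Omega_N$ and $\|f(\omega)\|_V\le1$ for all $\omega$. Let $S_j(\omega)=S_j(|f(\omega)|^u)$. Then $\M f\le\sum_jw_{j-1}^{-r}\M\chi_{S_j}$ by \eqref{layers}. On the event in (S3) we can use Lemma \ref{L2} with $\delta_n=2^{3-n}$, because $r<1$. From now on $\|\cdot\|$ is an equivalent lattice norm on $V$. We have found a constant $C\ge1$ such that
\begin{equation}\label{bounded}
\PP(\|\M f\|>Ct)\le1/4\quad\text{whenever }\|f\|\le t\text{ everywhere}.
\end{equation}

For an arbitrary nonzero $f\ge0$ let $t=4\E\|f\|$ and $\tau=\min\{n\colon\E_n\|f\|>t\}$, where $\min\emptyset=\infty$. Then $\PP(\tau<\infty)\le1/4$. The stopped function $\tilde f=\E_{\tau\wedge N}f$ satisfies $\|\tilde f\|\le2t$ by \eqref{doubling}, and $\M f=\M\tilde f$ on $\{\tau=\infty\}$. Therefore \eqref{bounded} gives
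\begin{equation}\label{half}
\PP(\|\M f\|>8C\,\E\|f\|)\le1/2 .
\end{equation}
Define $\sigma_0=0$ and
\[
\sigma_{i+1}=\min\Big\{n>\sigma_i\colon\big\|\max_{\sigma_i\le k\le n}\E_kf\big\|>8C\,\E_{\sigma_i}\|f\|\Big\}.
\]
Then $\|\M f\|\le8C\sum_i\chi_{\{\sigma_i<\infty\}}\E_{\sigma_i}\|f\|$. Moreover, \eqref{half} applied on each atom of $\F_{\sigma_i}$ in $\{\sigma_i<\infty\}$ shows that $\PP(\sigma_{i+1}=\infty\mid\F_{\sigma_i})\ge1/2$. So for a scalar function $\varphi\ge0$,
\[
\E\big(\varphi\|\M f\|\big)\le16C\sum_i\E\big(\chi_{\{\sigma_i<\infty=\sigma_{i+1}\}}\,\E_{\sigma_i}\|f\|\;\E_{\sigma_i}\varphi\big)
\le16C\,\E\big(\M(\|f\|)\,\M\varphi\big).
\]
The inequalities of H\"older and Doob finish the proof on $\Omega_N$.

A function on $\T^N$ which depends only on the first $m$ binary digits of each $\arg z_k/2\pi$ is a function on $\Omega_{mN}$, and $\E_k$ on $\T^N$ corresponds to $\E_{mk}$ on $\Omega_{mN}$. Hence the estimate holds for such functions. They are dense in $L^s$, and for a fixed finite support in $\Gamma$ the operator $\M$ is continuous on $L^s$ by Doob's inequality.
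\end{proof}

\section{Construction of a regular scale}

Condition (S3) allows the maximal operator to move a set by about $n$ steps of the scale at the level $2^{-n}$, while an average moves it only by about $\sqrt n$ steps. We now show that the larger loss can really occur. Our families consist of sets which are covered by structured sets up to a small error. This way of tracking an operation is reminiscent of Razborov's method of approximations \cite{Ra85}.

\begin{theorem}\label{T2}
There are a countable set $\Gamma$, a regular scale $(\C_j)$ on it, and a measure $\nu$ with positive finite point masses, for which the following holds. For every $L\ge4$ there exist $N$, a map $S\colon\Omega_N\to\C_1$ whose values are finite sets, and a function $n\colon\Gamma\to\{0,\dots,N\}$ such that
\begin{equation}\label{lower}
\nu(S(\omega))=2^{-L}\quad\text{and}\quad
\nu\big(\{\gamma\notin Q\colon \E_{n(\gamma)}\chi_S(\omega,\gamma)\ge2^{-L-1}\}\big)\ge\frac12
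\end{equation}
for all $\omega\in\Omega_N$ and all $Q\in\C_{L-2}$.
\end{theorem}

The set $\Gamma$ will be a disjoint union of finite sets $\Gamma^L$. Fix $L\ge4$ and put
\[
B=4^{L^2},\qquad\varepsilon_j=B^{j-L},\qquad R_1=2,\qquad R_{j+1}=BR_j^2/\varepsilon_j\qquad(1\le j\le L-2).
\]
After that choose an integer $K\ge2LR_{L-2}/\varepsilon_1$ and let $H=L2^{K+2}$.

A \textit{node} is a binary word $u$ of length $|u|\le H$. We write $v\preceq u$ if $v$ is an initial part of $u$, and then call $v$ an ancestor of $u$. A \textit{tree} is a set $T$ of nodes which contains all ancestors of its elements, and $|T|$ is its cardinality.

A \textit{site} is a pair $\alpha=(\ell,v)$, where $\ell\in\{2^3,2^4,\dots,2^{K+2}\}$ and $v$ is a node whose length is a multiple of $L\ell$ smaller than $H$. Its \textit{weight} and its \textit{levels} are
\[
c(\alpha)=\frac{L\ell}{KH},\qquad D_s(\alpha)=\{u\succeq v\colon|u|=|v|+s\ell\},\quad0\le s\le L .
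\]
If $u\in D_s(\alpha)$ and $l\le s$, then $u_l$ denotes the ancestor of $u$ in $D_l(\alpha)$. For every word $\omega$ of length $H$, the sites $(\ell,v)$ with $v\preceq\omega$ have total weight $1$, since each of the $K$ values of $\ell$ contributes $1/K$.

Let $\Gamma_\alpha$ be the set of all functions $\gamma\colon D_1(\alpha)\cup\dots\cup D_L(\alpha)\to\{0,1\}$, with the uniform probability $\mu_\alpha$. Let $\Gamma^L$ be the disjoint union of the sets $\Gamma_\alpha$, with the measure $\nu=\sum_\alpha c(\alpha)\mu_\alpha$. For $u\in D_s(\alpha)$ and for a tree $T$ we set
\[
A(\alpha,u)=\{\gamma\in\Gamma_\alpha\colon\gamma(u_1)=\dots=\gamma(u_s)=1\},\qquad
F_s(T)=\bigcup_\alpha\ \bigcup_{u\in D_s(\alpha)\cap T}A(\alpha,u).
\]
Thus $\mu_\alpha(A(\alpha,u))=2^{-s}$ and $F_s(T)\subset F_{s-1}(T)$.

We can now define the families. Let $\C_0^L=\{\emptyset\}$, and for $j\ge L-1$ let $\C_j^L$ consist of all subsets of $\Gamma^L$. For $1\le j\le L-2$, a set $S\subset\Gamma^L$ belongs to $\C_j^L$ if there is a tree $T$ with
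\begin{equation}\label{class}
|T|\le R_jH\quad\text{and}\quad\nu\big(S\setminus F_{L+1-j}(T)\big)\le\varepsilon_j .
\end{equation}

The first lemma says that, at the cost of one level and a small error, only one node is needed at each site.

\begin{lemma}\label{L3}
Let $1\le j\le L-2$ and $s=L+1-j$, and let $S$ and $T$ satisfy \eqref{class}. Then there are a set $\mathcal A$ of sites and nodes $U_\alpha\in D_{s-1}(\alpha)\cap T$, $\alpha\in\mathcal A$, such that
\[
\sum_{\alpha\in\mathcal A}c(\alpha)\le LR_j\quad\text{and}\quad
\nu\Big(S\setminus\bigcup_{\alpha\in\mathcal A}A(\alpha,U_\alpha)\Big)\le2\varepsilon_j .
\]
\end{lemma}

\begin{proof}
Call a site $\alpha$ \textit{active} if $D_s(\alpha)\cap T\ne\emptyset$, and \textit{split} if two nodes of $D_s(\alpha)\cap T$ have different ancestors in $D_{s-1}(\alpha)$. Let $\mathcal A$ consist of the active sites which are not split, and let $U_\alpha$ be the common ancestor in $D_{s-1}(\alpha)$. Then $F_s(T)\cap\Gamma_\alpha\subset A(\alpha,U_\alpha)$ for $\alpha\in\mathcal A$.

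If $(\ell,v)$ is active, then $T$ contains descendants of $v$ of each of the lengths $|v|+1,\dots,|v|+\ell$. For fixed $\ell$, different sites give disjoint sets of such nodes. So there are at most $|T|/\ell$ active sites for each $\ell$, and their total weight over all $\ell$ is at most $L|T|/H\le LR_j$.

It remains to estimate the weight of the split sites. By the height of a tree we mean the number of nodes in its longest chain, the empty tree having height $0$. For $z\in T$ let $h(z)$ be the smaller of the heights of the two parts of $T$ which start at the children of $z$. Induction over the two parts below the root gives
\[
\sum_{z\in T}h(z)=|T|-\operatorname{height}(T)\le|T| .
\]
Let $\alpha=(\ell,v)$ be split, and let $z$ be the last common ancestor of two nodes which witness this. Then $|v|\le|z|<|v|+(s-1)\ell$, and hence $h(z)\ge\ell$. The pair $(\ell,z)$ determines $\alpha$, because $|v|$ is the largest multiple of $L\ell$ not exceeding $|z|$. As the values of $\ell$ are distinct powers of $2$, we get
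\[
\sum_{\alpha\ \mathrm{split}}c(\alpha)\le\frac{L}{KH}\sum_{z\in T}\ \sum_{\ell\le h(z)}\ell\le\frac{2L|T|}{KH}\le\frac{2LR_j}{K}\le\varepsilon_j .\qedhere
\]
\end{proof}

\begin{lemma}\label{L4}
Let $j,n\ge1$ and $j+n+3\le L-2$. For every $N$ and every $S\colon\Omega_N\to\C_j^L$,
\[
\PP\big(\{\gamma\colon\M\chi_S(\omega,\gamma)>2^{-n}\}\notin\C^L_{j+n+3}\big)\le35L4^L/B .
\]
\end{lemma}

\begin{proof}
Put $s=L+1-j$, $m=n+2$ and $t=s-1-m=L+1-(j+n+3)$. For each $\omega$ choose a tree $T$ as in \eqref{class}, and then $\mathcal A$ and $U_\alpha$ as in Lemma \ref{L3}. All these objects are now random. Write
\[
S'=\bigcup_{\alpha\in\mathcal A}A(\alpha,U_\alpha),\qquad S''=S\setminus S' .
\]
By Doob's weak type inequality, the set $P_1=\{\gamma\colon\M\chi_{S''}>2^{-m}\}$ satisfies
\begin{equation}\label{err1}
\E\,\nu(P_1)\le2^m\,\E\,\nu(S'')\le2^{m+1}\varepsilon_j .
\end{equation}

\textit{Step 1. A new tree.} Let $\eta=\varepsilon_j/R_j$. For each node $z$ define
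\[
\tau_z=\min\{k\colon\PP(z\in T\mid\F_k)>\eta\},\qquad T'=\{z\colon\tau_z<\infty\}.
\]
Since $T$ is a tree, so is $T'$. By the weak type inequality again,
\begin{equation}\label{size}
\E|T'|\le\eta^{-1}\E|T|\le R_{j+1}H/B .
\end{equation}

\textit{Step 2. Points outside $F_t(T')$.} Fix a site $\alpha$. For $u\in D_{s-1}(\alpha)$ and $\gamma\in\Gamma_\alpha$ let
\[
p_k(u)=\PP(\alpha\in\mathcal A,\ U_\alpha=u\mid\F_k),\qquad\zeta_u(\gamma)=\gamma(u_{t+1})\cdots\gamma(u_{s-1}).
\]
Then $\sum_up_k(u)\le1$, $\chi_{A(\alpha,u)}\le\zeta_u$ and $\int\zeta_u\,d\mu_\alpha=2^{-m}$. For $z\in D_t(\alpha)$ put
\[
\pi_k^z=\sum_{u\succeq z}p_k(u),\qquad Y_k^z(\gamma)=\sum_{u\succeq z}p_k(u)\big(\zeta_u(\gamma)-2^{-m}\big),
\]
where $u$ runs through $D_{s-1}(\alpha)$. For fixed $\gamma$ these are martingales in $k$, and
\begin{equation}\label{Ybound}
|Y_k^z|\le\pi_k^z\le\PP(z\in T\mid\F_k).
\end{equation}
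Define a function on $\Omega_N\times\Gamma_\alpha$ by
\[
Y=\max_{0\le k\le N}\Big|\sum_{z\in D_t(\alpha),\ \tau_z>k}Y_k^z\Big| .
\]
Fix $\omega$ and $\gamma\in\Gamma_\alpha\setminus F_t(T'(\omega))$. If $u_t\in T'(\omega)$, then $\gamma\notin A(\alpha,u_t)\supset A(\alpha,u)$. Hence, at the point $(\omega,\gamma)$ and for every $k$,
\begin{equation}\label{outside}
\E_k\chi_{S'}=\sum_up_k(u)\chi_{A(\alpha,u)}\le\sum_{z\colon\tau_z>k}\ \sum_{u\succeq z}p_k(u)\zeta_u\le2^{-m}+Y .
\end{equation}

\textit{Step 3. The function $Y$ is small.} The condition $\tau_z>0$ does not depend on $\omega$. In this step $z$ runs through the nodes of $D_t(\alpha)$ which satisfy it; the others do not enter $Y$. By \eqref{doubling} and \eqref{Ybound} we have $\pi^z_{\tau_z\wedge N}\le2\eta$. Optional stopping then gives
\[
J:=\sum_z\E\int|Y^z_{\tau_z\wedge N}|^2\,d\mu_\alpha\le2\eta\sum_z\E\,\pi^z_{\tau_z\wedge N}\le2\eta\,\PP(\alpha\in\mathcal A).
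\]
For fixed $\omega$ the functions $Y^z_{\tau_z\wedge N}$ on $\Gamma_\alpha$ have mean zero. They are independent, since each depends only on the values of $\gamma$ at descendants of its own $z$. Now write
\[
\sum_{z\colon\tau_z>k}Y_k^z=\sum_zY^z_{\tau_z\wedge k}-\sum_{z\colon\tau_z\le k}Y^z_{\tau_z}.
\]
For fixed $\gamma$, the first sum on the right is a martingale on $\Omega_N$. For fixed $\omega$, the second is a sequence of partial sums of independent centered functions on $\Gamma_\alpha$. We apply Doob's $L^2$ inequality in $\omega$ to the first and in $\gamma$ to the second, and use orthogonality in $\gamma$. The maximum over $k$ of each sum has then squared norm at most $4J$ in $L^2(\PP\times\mu_\alpha)$. Therefore
\[
\E\int Y^2\,d\mu_\alpha\le16J\le32\eta\,\PP(\alpha\in\mathcal A).
\]
Multiply by $c(\alpha)$ and sum over all sites. By Lemma \ref{L3}, the set $P_2=\{\gamma\in\Gamma^L\colon Y>2^{-m}\}$ satisfies
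\begin{equation}\label{err2}
\E\,\nu(P_2)\le4^m\cdot32\eta LR_j=32L4^m\varepsilon_j .
\end{equation}

\textit{Step 4. Conclusion.} Outside $F_t(T')\cup P_1\cup P_2$ we have $\M\chi_S\le3\cdot2^{-m}<2^{-n}$ by \eqref{outside}. Since $m\le L$, the estimates \eqref{err1}, \eqref{size}, \eqref{err2} and Markov's inequality give
\[
\PP(|T'|>R_{j+1}H)\le1/B,\qquad\PP\big(\nu(P_1\cup P_2)>\varepsilon_{j+1}\big)\le34L4^L/B .
\]
If neither event occurs, then $T'$ shows that $\{\M\chi_S>2^{-n}\}\in\C^L_{j+n+3}$, because $R_i$ and $\varepsilon_i$ increase with $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(\Gamma,\nu)$ be the disjoint union of the measure spaces $\Gamma^L$, $L\ge4$, and let
\[
\C_j=\{S\subset\Gamma\colon S\cap\Gamma^L\in\C_j^L\text{ for all }L\}.
\]
Condition (S1) is clear. For $1\le j\le L-3$, the union of at most $B$ members of $\C_j^L$ belongs to $\C_{j+1}^L$: take the union of their trees and use $BR_j\le R_{j+1}$, $B\varepsilon_j=\varepsilon_{j+1}$ and $F_s(T)\subset F_{s-1}(T)$. For these $j$ we have $2^{(j+1)^2}\le B$, and for the remaining $j$ there is nothing to check. This proves (S2) and the inclusions $\C_j\subset\C_{j+1}$. By Lemma \ref{L4}, the event in (S3) fails with probability at most
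\[
\sum_{L\ge4}L^2\cdot35L\,4^{L-L^2}<1/4 .
\]
So the scale is regular.

Now fix $L$ and take $N=H$. For $\omega\in\Omega_H$ let $T_\omega$ be the tree of all ancestors of $\omega$, and put $S(\omega)=F_L(T_\omega)$. Since $|T_\omega|\le2H$, we have $S(\omega)\in\C_1$. Let $O_\omega$ be the union of the sets $\Gamma_\alpha$ over the sites $\alpha=(\ell,v)$ with $v\preceq\omega$. Then $\nu(O_\omega)=1$ and $\nu(S(\omega))=2^{-L}$.

Put $n(\gamma)=|v|$ for $\gamma\in\Gamma_{(\ell,v)}$, and $n(\gamma)=0$ outside $\Gamma^L$. If $\gamma\in\Gamma_\alpha\subset O_\omega$, then
\[
\E_{n(\gamma)}\chi_S(\omega,\gamma)=\frac1{|D_L(\alpha)|}\sum_{u\in D_L(\alpha)}\chi_{A(\alpha,u)}(\gamma)=:2^{-L}W_\alpha(\gamma),
\]
and $\int W_\alpha\,d\mu_\alpha=1$. Two independent uniformly chosen nodes $u,u'\in D_L(\alpha)$ satisfy $u_l=u_l'$ with probability $2^{-\ell l}\le2^{-8l}$. If $l$ is the last level at which this happens, then $\mu_\alpha(A(\alpha,u)\cap A(\alpha,u'))=2^{l-2L}$. Consequently,
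\[
\int W_\alpha^2\,d\mu_\alpha\le1+\sum_{l\ge1}2^{-7l}=1+\frac1{127},
\]
and $\mu_\alpha(W_\alpha<1/2)\le4/127$ by Chebyshev's inequality.

Finally, let $Q\in\C_{L-2}$. Lemma \ref{L3} with $s=3$ covers $Q\cap\Gamma^L$, up to measure $2B^{-2}$, by a set which has $\mu_\alpha$-measure at most $1/4$ at each site. Thus $\nu(Q\cap O_\omega)\le1/4+2B^{-2}$. The second set in \eqref{lower} has therefore measure at least $1-4/127-1/4-2B^{-2}>1/2$.
\end{proof}

\begin{remark}
The order in which the parameters are chosen is essential. The admissible sizes $R_j$ are enormous, but they are fixed before the number $K$ of lengths $\ell$. A tree with at most $R_jH$ nodes can split at every site along a branch for a few values of $\ell$, but not for a noticeable proportion of them.
\end{remark}

\section{Martingale inequalities in product spaces}

From now on $X$ is the space defined by the scale from Theorem \ref{T2}, and
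\[
Z_{p,q}=X^{(p)}\odot\ell^q(\Gamma),\qquad0<p<\infty,\quad1<q<\infty .
\]
We first need some scalar inequalities. Their dyadic cases belong to the classical weighted theory (cf. \cite{GW74}). We include a proof which covers analytic martingales at the same time. It uses Burkholder's theorem \cite{Bu66}: for scalar martingales and $1<q<\infty$, the $L^q$ norms of $\sum d_n$, $\sum\epsilon_nd_n$ and $(\sum|d_n|^2)^{1/2}$ are equivalent, with constants depending only on $q$.

\begin{lemma}\label{L5}
Let $1<q<\infty$ and $\beta>0$. Let $a$ be a positive integrable function on $\Omega_N$ or $\T^N$ with $\M a\le\kappa a$. For scalar martingale differences $d_n$ and signs $\epsilon_n$ put $f_n=\sum_{k=1}^nd_k$ and $g_n=\sum_{k=1}^n\epsilon_kd_k$. Then, with $C=C(q,\beta,\kappa)$:
\begin{itemize}
\item[$(i)$] $\E(|g_N|^qa^{-\beta})\le C\,\E(|f_N|^qa^{-\beta})$ if the martingale is analytic, and also if it is dyadic and $\beta<q-1$.
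\item[$(ii)$] $\E(|f_N|^qa^{-\beta})\le C\,\E\big((\sum_n|d_n|^2)^{q/2}a^{-\beta}\big)$ if the martingale is dyadic.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G\ge0$, and let $0\le\Phi_0\le\dots\le\Phi_N$ be adapted. Suppose that
\begin{equation}\label{domin}
\E\big(G\chi_{\{\sigma=N+1\}}\big)\le\E\,\Phi_{\sigma-1}
\end{equation}
for all stopping times $\sigma$ with values in $\{1,\dots,N+1\}$. We claim that
\begin{equation}\label{claim}
\E(Ga^{-\beta})\le\kappa^\beta\,\E(\Phi_Na^{-\beta}).
\end{equation}
Put $b_n=(\max_{k\le n}\E_ka)^{-\beta}$ for $0\le n\le N$, and $b_{N+1}=0$, $\Phi_{-1}=0$. The sequence $(b_n)$ decreases, $b_0$ is constant, $a^{-\beta}\le\kappa^\beta b_N$, and $b_n\le\E_n(a^{-\beta})$ by Jensen's inequality. Use \eqref{domin} with $\sigma=\min\{n\colon b_n\le t\}$ and integrate over $0<t<b_0$. We obtain
\[
\E(Gb_N)\le\E\sum_{n=0}^N\Phi_n(b_n-b_{n+1})=\E\sum_{n=0}^N(\Phi_n-\Phi_{n-1})b_n\le\E(\Phi_Na^{-\beta}),
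\]
which proves \eqref{claim}.

$(ii)$ In the dyadic case $|d_{n+1}|$ is $\F_n$-measurable. By Burkholder's theorem for the stopped martingale, \eqref{domin} holds with $G=|f_N|^q$ and $\Phi_n=C(\sum_{k\le(n+1)\wedge N}|d_k|^2)^{q/2}$.

$(i)$ Take $\delta=1$ in the dyadic case, and take $0<\delta<q/(1+\beta)$ in the analytic case. In both cases $\rho:=q/\delta-\beta>1$ and
\begin{equation}\label{predict}
|f_n|\le2\big(\E_{n-1}|f_N|^\delta\big)^{1/\delta}.
\end{equation}
For dyadic martingales this follows from \eqref{doubling}. For analytic ones, Jensen's formula gives $\E_{n-1}|f_n|^\delta\ge\max(|f_{n-1}|,|v_n|)^\delta$. So $|f_n|^\delta$ is a submartingale, and \eqref{predict} follows.

By \eqref{predict} and Burkholder's theorem, \eqref{domin} holds with $G=|g_N|^q$ and $\Phi_n=C\max_{k\le n}(\E_k|f_N|^\delta)^{q/\delta}$. Let $\varphi=|f_N|^qa^{-\beta}$. H\"older's inequality shows that
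\[
(\E_k|f_N|^\delta)^{q/\delta}\le(\E_k\varphi^{1/\rho})^\rho(\E_ka)^\beta\le(\E_k\varphi^{1/\rho})^\rho(\kappa a)^\beta .
\]
Hence $\Phi_Na^{-\beta}\le C(\M(\varphi^{1/\rho}))^\rho$. It remains to use \eqref{claim} and Doob's inequality in $L^\rho$.
\end{proof}

The main result says that $X$ acts in products like $\ell^\infty$ as far as the exponents of convexity are concerned, and like $\ell^1$ as far as the UMD property is concerned.

\begin{theorem}\label{T3}
Let $0<p<\infty$ and $1<q<\infty$.
\begin{itemize}
\item[$(i)$] $Z_{p,q}$ is $q$-concave and $r$-convex for every $r<q$. In particular, it is a superreflexive Banach sequence space.
\item[$(ii)$] $Z_{p,q}$ has the dyadic UMD$^-$ property and, over the complex scalars, the analytic UMD property.
\item[$(iii)$] $Z_{p,q}$ is a UMD space if and only if $1/p+1/q<1$. If $1/p+1/q\ge1$, then even Stein's inequality \eqref{stein} fails in $Z_{p,q}$.
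\end{itemize}
\end{theorem}

\begin{proof}
Write $Z=Z_{p,q}$. As a product of two Banach sequence spaces it is complete (see \cite{KLM14}).

\textit{Convexity and concavity.} If $x=(\sum_i|x_i|^q)^{1/q}=yz$, then $x_i=y\cdot(zx_i/x)$, with $0/0=0$. So $\sum_i\|x_i\|_Z^q\le\|y\|^q_{X^{(p)}}\|z\|_q^q$, and $Z$ is $q$-concave. Next let $1/r=1/u+1/q$ with $0<u<\infty$. Choose factorizations $x_i=y_iz_i$ in which both $\|y_i\|^u_{X^{(p)}}$ and $\|z_i\|_q^q$ are at most $2\|x_i\|_Z^r$. Since
\[
\Big(\sum_i|x_i|^r\Big)^{1/r}\le\Big(\sum_i|y_i|^u\Big)^{1/u}\Big(\sum_i|z_i|^q\Big)^{1/q},
\]
the $u$-convexity of $X^{(p)}$ from Theorem \ref{T1}(i) gives the $r$-convexity of $Z$. This proves (i). In particular, finitely supported sequences are dense in $Z$.

\textit{Upper estimates.} We use the iteration algorithm of Rubio de Francia. It suffices to consider martingales supported in a finite set $\Delta\subset\Gamma$, with constants independent of $\Delta$. Take $\beta>q/p$, and in the case $1/p+1/q<1$ take it also smaller than $q-1$. Let $V=X^{(p\beta/q)}$. Choose $s>1$ so large that $r=qs/(s+\beta)>1$. Substituting $y=b^{\beta/q}$ in the definition of the product, we get for $x$ supported in $\Delta$
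\begin{equation}\label{norm}
\|x\|_Z^q=\inf_b\ \|b\|_V^\beta\sum_{\gamma\in\Delta}|x(\gamma)|^qb(\gamma)^{-\beta},
\end{equation}
where $b$ is positive on $\Delta$ and zero elsewhere.

Let $(F,G)$ be one of the pairs
\[
\Big(\sum_nd_n,\ \sum_n\epsilon_nd_n\Big),\qquad\Big(\Big(\sum_n|d_n|^2\Big)^{1/2},\ \sum_nd_n\Big).
\]
In the first pair the martingale is analytic, or it is dyadic and $1/p+1/q<1$. In the second it is dyadic. Let $\psi=\|F\|_Z+\varepsilon$ with $\varepsilon>0$. Since $q-r\beta/s=r$, formula \eqref{norm} gives a measurable $b=b(\omega)$ with
\[
\|b\|_V^s=\psi^r,\qquad\sum_{\gamma\in\Delta}|F(\gamma)|^qb(\gamma)^{-\beta}\le\psi^r .
\]
(Select it among rational vectors and then rescale.) As $p\beta/q>1$, Theorem \ref{T1}(ii) applies to $V$. With its constant $A$ put $a=\sum_{k\ge0}(2A)^{-k}\M^kb$. Then $a\ge b$, $\M a\le2Aa$, and $\E\|a\|_V^s\le C\,\E\psi^r$ because $V$ is normable. Lemma \ref{L5}, used for each $\gamma\in\Delta$, yields
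\[
\E\sum_{\gamma\in\Delta}|G(\gamma)|^qa(\gamma)^{-\beta}\le C\,\E\sum_{\gamma\in\Delta}|F(\gamma)|^qa(\gamma)^{-\beta}\le C\,\E\psi^r .
\]
Since $\beta r/q=s(1-r/q)$, we obtain from \eqref{norm} and H\"older's inequality
\[
\E\|G\|_Z^r\le\big(\E\|a\|_V^s\big)^{1-r/q}\Big(\E\sum_{\gamma\in\Delta}|G(\gamma)|^qa(\gamma)^{-\beta}\Big)^{r/q}\le C\,\E\psi^r .
\]
Let $\varepsilon\to0$. The first pair gives the analytic UMD property and the sufficiency in (iii). The second gives the dyadic UMD$^-$ property, because $(\sum|d_n|^2)^{1/2}\le C\,\E_\epsilon|\sum\epsilon_nd_n|$ pointwise by Khintchine's inequality.

\textit{Lower estimate.} Let $S$ and $n(\cdot)$ be given by Theorem \ref{T2} for some $L\ge4$. Put
\[
f(\omega,\gamma)=\chi_{S(\omega)}(\gamma)\,\nu(\{\gamma\})^{1/q},\qquad g(\omega,\gamma)=\E_{n(\gamma)}f(\omega,\gamma).
\]
As $S(\omega)\in\C_1$, we have $\|\chi_{S(\omega)}\|_X=1$, and so $\|f(\omega)\|_Z\le2^{-L/q}$. Suppose that $g(\omega)=yz$ with $\|y\|_{X^{(p)}}=1$. By Lemma \ref{L1}, the set $Q=\{|y|^p>1/w_{L-2}\}$ belongs to $\C_{L-2}$. Outside $Q$ we have $|z|\ge w_{L-2}^{1/p}\,g(\omega)$. Thus \eqref{lower} gives $\|z\|_q\ge w_{L-2}^{1/p}\,2^{-L-1}2^{-1/q}$. It follows that
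\begin{equation}\label{ratio}
\|g(\omega)\|_Z\ge c_{p,q}\,L^{1/p}\,2^{L(1/p+1/q-1)}\,\|f(\omega)\|_Z\quad\text{for all }\omega,
\end{equation}
with $c_{p,q}>0$. Let $f_k$ be the restriction of $f$ to $\{\gamma\colon n(\gamma)=k\}$. These sets are disjoint, so $|\sum_k\epsilon_kf_k|=f$ and $|\sum_k\epsilon_k\E_kf_k|=g$ for all signs. If $1/p+1/q\ge1$, then \eqref{ratio} contradicts \eqref{stein} as $L\to\infty$.
\end{proof}

\begin{remark}
The inequality opposite to UMD$^-$ is called UMD$^+$. Kalton, Lorist and Weis \cite{KLW23} proved that for Banach function spaces the dyadic UMD$^+$ property implies UMD. For UMD$^-$ the standard counterexample is $L^1$, which is not reflexive. Theorem \ref{T3} shows that superreflexivity does not repair this implication, nor the one from analytic UMD to UMD. Indeed, $Z_{2,2}$ has both weaker properties, has cotype $2$ and every type below $2$, and is not UMD. The relations between UMD, UMD$^+$ and Stein's inequality in general Banach spaces are the subject of the recent preprints \cite{Ne26} and \cite{UMD26}. By the theorem just quoted, a space which separates UMD$^+$ from UMD cannot be a Banach function space.
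\end{remark}

\section{On concavifications, multipliers and Calder\'on products}

The rules \eqref{rules} give
\begin{equation}\label{Zrules}
Z_{p,q}^{(t)}=Z_{tp,tq},\qquad Z_{p_0,q}^{1-\theta}Z_{p_1,q}^{\theta}=Z_{p,q}\quad\text{for }\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},
\end{equation}
where in the first formula $tq>1$. We can now answer Problem \ref{P1}. The threshold in the theorem of Rubio de Francia may be as close to $1$ as we wish, however large the exponent of convexity is.

\begin{corollary}\label{C1}
Let $1<r<\infty$ and $1/r\le t_0<1$. There is an $r$-convex UMD Banach sequence space $E$ such that, for $t\ge1/r$, the space $E^{(t)}$ is always superreflexive, but is UMD if and only if $t>t_0$.
\end{corollary}

\begin{proof}
Take $q>r$, define $p$ by $1/p+1/q=t_0$, and let $E=Z_{p,q}$. Apply \eqref{Zrules} and Theorem \ref{T3}.
\end{proof}

Under mild assumptions a common factor can be cancelled from an equality of products (see \cite[Lemma 4]{KLM19}). The UMD property admits no such cancellation, even among superreflexive spaces.

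\begin{corollary}\label{C2}
There are UMD Banach sequence spaces $E$ and $F$ with $F=E\odot M(E,F)$ such that $E\odot E$ and $M(E,F)$ are superreflexive Banach spaces without the UMD property.
\end{corollary}

\begin{proof}
Let $E=Z_{4,4}$ and $F=E'$. Both are UMD. The space $Y=E\odot E=Z_{2,2}$ is superreflexive and not UMD, and so is its dual $Y'=M(E,E')$. We use Lozanovski\u{\i}'s formulas $Y\odot Y'=\ell^1$ and $(E_0^{1/2}E_1^{1/2})'=(E_0')^{1/2}(E_1')^{1/2}$ from \cite{Lo69}. Since $E=Y^{(2)}=Y^{1/2}(\ell^\infty)^{1/2}$, they give
\[
F=(Y')^{(2)}\odot\ell^2=(Y')^{(2)}\odot(Y')^{(2)}\odot Y^{(2)}=Y'\odot E .\qedhere
\]
\end{proof}

For reflexive complex function spaces the Calder\'on product is the complex interpolation space. Hence the values of $\theta$ for which it is UMD form an interval.

\begin{corollary}\label{C3}
Let $0\le a<b\le1$. There are Banach sequence spaces $E_0,E_1$, both $2$-concave and $r$-convex for all $r<2$, such that for $0<\theta<1$ the space $E_0^{1-\theta}E_1^\theta$ is UMD if and only if $a<\theta<b$.
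\end{corollary}

\begin{proof}
For $0\le\theta\le1$ let
\[
\frac1{p(\theta)}=\frac12+\frac{\theta-b}4,\qquad\frac1{\tilde p(\theta)}=\frac12+\frac{a-\theta}4,\qquad E_\theta=Z_{p(\theta),2}\oplus Z_{\tilde p(\theta),2},
\]
the sum being taken on two disjoint copies of $\Gamma$. By \eqref{Zrules}, $E_0^{1-\theta}E_1^\theta=E_\theta$. The first summand is UMD exactly for $\theta<b$, and the second exactly for $\theta>a$.
\end{proof}

\section{On concavifications of symmetric spaces}

A function space on $(0,\infty)$ is \textit{symmetric} if membership in it and the norm depend only on the usual decreasing rearrangement. This additional structure does not change the answer to Problem \ref{P1}. We transfer our example by the diagonal construction of Davis \cite{Da75}. For a sequence space $Z$ and a Banach space $\Lambda$, let $Z(\Lambda)$ be the space of sequences $(x_n)$ in $\Lambda$ with $(\|x_n\|_\Lambda)\in Z$. It is UMD when $Z$ and $\Lambda$ are UMD (see \cite[p. 214]{Ru86}). The same fact is used by Huang and Sukochev \cite{HS26} in their recent proof that the UMD property passes from symmetric function spaces to the corresponding operator spaces.

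\begin{corollary}\label{C4}
The space $E$ in Corollary \ref{C1} can be chosen to be a symmetric Banach function space on $(0,\infty)$.
\end{corollary}

\begin{proof}
Take $r<a<q<b<\infty$ and $1/p+1/q=t_0$. Let $Z$ be the space $Z_{p,q}$ with its unit vectors normalized and indexed by $n\ge1$. Put $\Lambda=L^a+L^b$, $\lambda_n=2^{n^2}$ and $U_nx(s)=\lambda_n^{1/q}x(\lambda_ns)$. Define a symmetric space $E$ by
\[
\|x\|_E=\big\|(\|U_nx\|_\Lambda)_n\big\|_Z .
\]
The map $x\mapsto(U_nx)_n$ identifies $E$ with a closed sublattice of $Z(\Lambda)$.

Choose disjoint sets $A_n$ of measure $\lambda_n$ and let $e_n=\lambda_n^{-1/q}\chi_{A_n}$. Then $\|U_ne_n\|_\Lambda=1$. With $\delta=\min(1/a-1/q,\,1/q-1/b)$ we have, for $m\ne n$,
\[
\|U_me_n\|_\Lambda\le2^{-\delta|n^2-m^2|}\le2^{-\delta(n+m)} .
\]
Hence $|c_m|\le\|U_m\sum_nc_ne_n\|_\Lambda\le|c_m|+C2^{-\delta m}\|c\|_\infty$, and $\|\sum_nc_ne_n\|_E$ is equivalent to $\|c\|_Z$.

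Let $t\ge1/r$. Taking convexifications, we see that $Z^{(t)}$ is isomorphic to a sublattice of $E^{(t)}$, and $E^{(t)}$ to a sublattice of $Z^{(t)}(\Lambda^{(t)})$. Here $\Lambda^{(t)}=L^{ta}+L^{tb}$ is $ta$-convex and $tb$-concave. It is UMD, being a quotient of $L^{ta}\oplus L^{tb}$ with $ta>1$. Therefore $E^{(t)}$ is $ta$-convex and $tb$-concave, and it is UMD if and only if $Z^{(t)}$ is, that is, if and only if $t>t_0$.
\end{proof}

\end{document}
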